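# Well-posedness in the energy space and the sharp drying threshold for the Serre–Green–Naghdi equations with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guelmame proved that the Serre–Green–Naghdi equations with surface tension have a global dissipative weak solution when the initial energy is below $E_*=\sqrt{g\gamma}\,\bar h^2$. We prove existence, uniqueness and continuous dependence of conservative weak solutions for all $H^1$ data with positive depth, until the depth vanishes. This gives global well-posedness below $E_*$. The threshold is optimal: we construct a solution of energy exactly $E_*$ that touches the bottom in finite time. We also construct dissipative solutions of arbitrary energy until the depth vanishes, and improve the known $L^p_{\rm loc}$ gradient bound, $p<3$, to weak $L^3$.

## 1. Known and new results

Let $g,\gamma,\bar h>0$. We study, for $x\in\mathbb R$,
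$$
\begin{gathered}
h_t+(hu)_x=0,\qquad (hu)_t+\big(hu^2+\tfrac12gh^2+\mathscr R\big)_x=0,\\
\mathscr R=\tfrac13h^3(u_x^2-u_{tx}-uu_{xx})-\gamma\big(hh_{xx}-\tfrac12h_x^2\big).
\end{gathered}
$$
Put $w=-hu_x$ and
$$
\mathscr E=\tfrac12hu^2+\tfrac16hw^2+\tfrac g2(h-\bar h)^2+\tfrac\gamma2h_x^2,\qquad E(t)=\int\mathscr E\,dx,\qquad E_*=\sqrt{g\gamma}\,\bar h^2 .
$$
Since $E\ge\sqrt{g\gamma}\,\|h-\bar h\|_\infty^2$,
$$\inf h\ge\bar h\big(1-\sqrt{E/E_*}\big).\tag{1.1}$$
Let $F(h)=\frac g2(h^2-\bar h^2)-3\gamma\ln(h/\bar h)$, let $q\in H^1$ solve
$$q-\tfrac13h^3(q_x/h)_x=\tfrac23h^3u_x^2-\tfrac32\gamma h_x^2+F(h),$$
and set $\pi=q+3\gamma\ln(h/\bar h)$. A **weak solution** is a pair such that, on compact time intervals, $(h-\bar h,u)\in L^\infty H^1\cap{\rm Lip}\,L^2$, $\inf h>0$, and
$$h_t+(hu)_x=0,\qquad u_t+uu_x+\pi_x/h=0 .$$
This is the formulation of [G], where $q_x/h$ is written using the inverse of $h-\frac13\partial_xh^3\partial_x$.

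**Previous work.** Smooth solutions can break at arbitrarily small energy; see [G, §2]. The best global result I know is Guelmame's [G, Theorem 3.2]. If $E(0)<E_*$, there is a global weak solution, right-continuous in $H^1$, whose first derivatives lie in $L^p_{\rm loc}((0,\infty)\times\mathbb R)$ for $p<3$, and
$$E(t)\le E(0),\qquad u_x\pm\sqrt{3\gamma}\,h^{-3/2}h_x\le C(1+1/t).\tag{1.2}$$
I know of no result on uniqueness or stability past breaking, on $H^1$ data with $E(0)\ge E_*$, or on the necessity of the threshold.

Smooth solutions satisfy two further conservation laws, for the energy and for the tangential velocity (see [GKK] for the latter when $\gamma=0$):
$$\mathscr E_t+(u\mathscr E+u\pi+\gamma hh_xu_x)_x=0,\qquad \mathcal K_t+\mathcal B_x=0,\tag{1.3}$$
$$\mathcal K=u+\tfrac13wh_x+\tfrac13(hw)_x,\qquad \mathcal B=\tfrac12u^2+\tfrac13uwh_x-\tfrac16w^2+\tfrac13(huw)_x+g(h-\bar h)-\gamma h_{xx}.$$

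A weak solution is **conservative** if (1.3) holds in distributions. Then $E(t)$ equals a constant $\bar E$ for a.e. $t$, and $E(t)\le\bar E$ for all $t$. Call $t$ **regular** if $E(t)=\bar E$. By weak continuity, the solution is continuous in $H^1$ at regular times. In the Cauchy problem we require $t=0$ to be regular.

**Theorem A (well-posedness).** Let $(h_0-\bar h,u_0)\in H^1$ and $\inf h_0>0$.

1. There is a unique maximal conservative solution, defined on $[0,T_c)$. If $T_c<\infty$, then $\inf_xh(t,x)\to0$ as $t\uparrow T_c$. In particular $T_c=\infty$ if $E(0)<E_*$.
2. Let $T<T_c$. If a sequence of data converges to $(h_0,u_0)$ in $H^1$, its solutions eventually exist on $[0,T]$. They converge uniformly on $[0,T]\times\mathbb R$, and in $H^1$ at every regular time of the limit.
3. For $T<T_c$ and $\lambda>0$,
$$\big|\{(t,x)\in[0,T]\times\mathbb R:\ |h_t|+|h_x|+|u_t|+|u_x|>\lambda\}\big|\le C_T\lambda^{-3}.\tag{1.4}$$

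**Theorem B (sharpness).** For all $g,\gamma,\bar h>0$ there are data as in Theorem A with $E(0)=E_*$ and $T_c<\infty$. As $t\uparrow T_c$, $h(t)-h_*\to0$ in $H^1$, where $h_*=\bar h\big(1-e^{-\sqrt{g/\gamma}\,|x|}\big)$.

**Theorem C (dissipative solutions).** For all data as in Theorem A there is a weak solution on some $[0,T_d)$, right-continuous in $H^1$, that satisfies (1.2) and (1.4) up to each $T<T_d$. If $T_d<\infty$, then $\inf_xh(t,x)\to0$ as $t\uparrow T_d$. If $E(0)<E_*$, then $T_d=\infty$ and the constant in (1.2) is independent of $T$.

Theorem C contains Guelmame's theorem. Theorems A and B concern conservative solutions, for which the one-sided bound in (1.2) is not asserted. I do not prove that dissipative solutions are unique or that they can dry, and I do not continue solutions past drying.

**Credit.** In mass coordinates the system is a variational wave equation with a nonlocal source. For the equation without source, characteristic coordinates are due to Bressan–Zheng [BZ] and Holden–Raynaud [HR]. The selection of characteristics by a weighted energy coordinate is due to Bressan–Chen–Zhang [BCZ]. A fixed point on a source term gives existence for a liquid crystal model in [CHL]. Section 7 uses the defect-measure method of [ZZ, G]. Constructing a singular solution by compactness and time reversal goes back to Merle [M]. The main new steps are the contraction in §4, the determinant argument in §5, and the virial inequality in §6.

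## 2. Mass coordinates and basic estimates

By scaling we take $\bar h=1$ and $3\gamma=1$. The mass equation makes $h$ Lipschitz in time with values in $H^{-1}$. Interpolation with $H^1$ gives
$$\|h(t)-h(s)\|_\infty\le C|t-s|^{1/4},\tag{2.1}$$
where $C$ depends only on $g$ and an energy bound. Other constants may also depend on $T$ and on a lower bound for $h$.

Define $z$ by $dz=h\,dx-hu\,dt$, $z(0,0)=0$. This change of variables is $C^1$ and bi-Lipschitz. Except in §6, we use $(t,z)$ as independent variables. The system becomes
$$(1/h)_t=u_z,\qquad u_t+\pi_z=0,\qquad \pi=q+\ln h,\tag{2.2}$$
$$-q_{zz}+3h^{-4}q=3h^{-4}\big(F(h)+\mathscr C\big),\qquad \mathscr C=\tfrac23hh_t^2-\tfrac12h^2h_z^2 .\tag{2.3}$$
The right side of (2.3) is bounded in $L^1+L^2$. Lax–Milgram and the equation give
$$\|q\|_{H^1}+\|q\|_{W^{1,\infty}}\le C,\qquad |q_{zz}|\le C(1+h_t^2+h_z^2).\tag{2.4}$$
Eliminating $u$ and multiplying by $h^2$, which is a reversible step, we get
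$$h_{tt}-(hh_z)_z+\tfrac12h_z^2=f,\tag{2.5}$$
with $f=3h^{-2}(q-F(h))\in L^\infty(L^2\cap L^\infty)$. Set
$$c=h^{1/2},\quad\rho=h^{-1/4},\quad\kappa=\frac1{8h},\quad R=h_t+ch_z,\quad S=h_t-ch_z,$$
$$D_\pm=\partial_t\pm c\,\partial_z,\qquad \operatorname{div}_\pm n=n_t\pm(cn)_z .$$
Every statement about $R$ has a mirror image about $S$ under $z\mapsto-z$. Both functions are weakly continuous in time with values in $L^2$. A subscript $\varepsilon$ denotes convolution in $z$ with an even mollifier $j_\varepsilon\ge0$.

We use the commutator lemma [DL, Lemma II.1]. Since $c_z\in L^\infty L^2$, if $n\in L^\infty L^2_{\rm loc}$ and $\operatorname{div}_-n\in L^1_{\rm loc}$, then $\operatorname{div}_-n_\varepsilon\to\operatorname{div}_-n$ in $L^1_{\rm loc}$. Thus the chain rule holds for $C^1$ functions of $n$ with bounded derivative.

Equation (2.5) says $\operatorname{div}_-R=f-\kappa(R-S)^2$. Also $D_-h=S$ and $c_z=2\kappa(R-S)$. Hence, for $\beta\in C^1$ with $\beta'$ bounded,
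$$\operatorname{div}_-\big(\rho\beta(R)\big)=\rho\Big[\kappa\big(R^2\beta'(R)-2R\beta(R)\big)+\beta'(R)(f-\kappa S^2)\Big].\tag{2.6}$$
This may be integrated between any two times, because $R_\varepsilon$ is continuous in time.

Put $e_1=R^2+S^2$ and $e_2=(R^2-S^2)/c$. For a weak solution, (1.3) is equivalent to
$$\partial_te_1-\partial_z(c^2e_2)=4fh_t,\qquad \partial_te_2-\partial_ze_1=4fh_z.\tag{2.7}$$
Indeed, with $W=g(h-1)^2/(2h)$, (2.2) implies
$$(\tfrac12u^2+W)_t+(\pi u)_z=-\tfrac13fh_t,\qquad (u/h)_t+(\pi/h-\tfrac12u^2+W)_z=-\tfrac13fh_z .$$
Add $\frac1{12}$ of (2.7) and return to $(t,x)$. The first sum is the energy law. The second becomes $\mathcal K_t+\mathcal B_x=0$ after adding $\frac13\partial_x$ of the Eulerian form of (2.5), which is $(hw)_t+(huw-h_x)_x+h_x^2/(2h)-hf=0$.

The next two lemmas concern solutions of (2.5) on $[0,T]$ with $\inf h>0$, $h-1\in L^\infty H^1$, $h_t\in L^\infty L^2$, and any $f\in L^\infty(L^2\cap L^\infty)$.

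**Lemma 2.1.** (a) If the left sides of (2.7) are bounded in $L^1((0,T)\times\mathbb R)$, then
$$\iint R^2(S^2)_\varepsilon+S^2(R^2)_\varepsilon\le C,\qquad\text{and hence}\qquad\iint R^2S^2\le C .$$
(b) If (2.7) holds, then (2.6) holds for $\beta(R)=R^2$, $D_-h_\varepsilon\to S$ in $L^1(R^2\,dt\,dz)$, and
$$\operatorname*{ess\,sup}_z\int_0^T(R^2+S^2)\,dt\le C.\tag{2.8}$$

*Proof.* (a) Let $H_\varepsilon(z)=\int_{-\infty}^zj_\varepsilon$. The function $\int e_1(H_\varepsilon*e_2)\,dz$ is bounded. Up to terms bounded in $L^1(0,T)$, its derivative is
$$\iint j_\varepsilon(z-z')\,[e_1e_1'-c^2e_2e_2']\,dz\,dz',$$
where primes denote values at $z'$. After symmetrization in $z,z'$, the bracket is
$$(1+\vartheta)(R^2S'^2+S^2R'^2)-(\vartheta-1)(R^2R'^2+S^2S'^2),\qquad\vartheta=\tfrac12\Big(\frac c{c'}+\frac{c'}c\Big).$$
Since $c$ is $\frac12$-Hölder in $z$, we have $0\le(\vartheta-1)j_\varepsilon\le C$. So the negative term has bounded integral, which proves (a).

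(b) By Cauchy–Schwarz,
$$|D_-h_\varepsilon-S_\varepsilon|=|(ch_z)_\varepsilon-c(h_z)_\varepsilon|\le C\int_{z-\varepsilon}^{z+\varepsilon}h_z^2,$$
which tends to zero boundedly. By (a), $S_\varepsilon$ is bounded in $L^2(R^2\,dt\,dz)$, and it converges a.e. This proves the convergence of $D_-h_\varepsilon$.

The left sides of (2.7) are $\operatorname{div}_-R^2+\operatorname{div}_+S^2$ and $\operatorname{div}_-(R^2/c)-\operatorname{div}_+(S^2/c)$. Multiply the two equations by $\frac12h_\varepsilon^{-1/4}$ and $\frac12h_\varepsilon^{1/4}$, add, and let $\varepsilon\to0$. The result is $\operatorname{div}_-(\rho R^2)=2\rho R(f-\kappa S^2)$.

For (2.8), integrate the second law in (2.7) over $(0,T)\times(-\infty,z)$. ∎

Let $\beta_\lambda(\xi)=\xi^2-(|\xi|-\lambda)_+^2$. Then
$$\Upsilon_\lambda(\xi):=\xi^2\beta_\lambda'-2\xi\beta_\lambda=-2\lambda\xi\,(|\xi|-\lambda)_+ .$$

**Lemma 2.2.** If $\iint R^2S^2\le C$, then $|\{|R|+|S|>\lambda\}|\le C\lambda^{-3}$.

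*Proof.* Integrate (2.6) with $\beta(\xi)=\beta_\lambda(\xi_+)$, and then with $\beta(\xi)=\beta_\lambda(\xi_-)$. Since $0\le\beta\le\xi^2$ and $|\beta'|\le2|\xi|$,
$$\lambda\iint|R|(|R|-\lambda)_+\le C+C\iint|R|(|f|+S^2)\le C.$$
The left side is at least $2\lambda^3|\{|R|>2\lambda\}|$. ∎

With (2.2), (2.4) and the $L^2$ bounds, Lemma 2.2 gives (1.4) for every weak solution with $RS\in L^2$. This proves Theorem A(3).

## 3. Characteristic coordinates

A **conservative wave** is a solution of (2.5) and (2.7), in the class of the preceding lemmas, for which $R,S$ are continuous in $L^2$ at $t=0$. Conservative solutions of the Cauchy problem are conservative waves.

Write symmetric matrices as $A=\begin{pmatrix}A_0&A_1\\A_1&A_2\end{pmatrix}$, and let $N(R)=\rho\begin{pmatrix}1&R\\R&R^2\end{pmatrix}$. By (2.6) and Lemma 2.1, a conservative wave satisfies
$$\operatorname{div}_-N(R)=\ell N(R)+N(R)\ell^{T},\qquad \ell=\begin{pmatrix}0&-\kappa\\f-\kappa S^2&0\end{pmatrix}.\tag{3.1}$$
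Put $\sigma=\rho/2$. Consider the following system for $P=(t,z,h)$, $A$ and $B$, as functions of $(X,Y)$:
$$
\begin{gathered}
P_X=\sigma(A_0,cA_0,A_1),\qquad P_Y=\sigma(B_0,-cB_0,B_1),\\
A_Y=L(B)A+AL(B)^T,\qquad B_X=L(A)B+BL(A)^T,\\
L(B)=\sigma\begin{pmatrix}0&-\kappa B_0\\fB_0-\kappa B_2&0\end{pmatrix}.
\end{gathered}\tag{3.2}
$$
Let $z_0$ be the inverse of $z\mapsto\int_0^z(1+R_0^2+S_0^2)$. At $(X,Y)=(\xi,-\xi)$ we prescribe
$$P=(0,z_0,h_0(z_0)),\qquad A=N(R_0)z_0',\qquad B=N(S_0)z_0'.\tag{3.3}$$
These values of $A,B$ are bounded.

**Proposition 3.1.** Let $h$ be a conservative wave on $[0,T]$. There is a Lipschitz function $Z^-(t,X)$, nondecreasing in $X$, with $Z^-_t=-c$ and $Z^-(0,X)=z_0(X)$. There is a bounded matrix $A(t,X)$, absolutely continuous in $t$, equal to $N(R)(t,Z^-)Z^-_X$ at $t=0$ and at a.e. $t$.

Let $Z^+(t,Y)$ and $B(t,Y)$ be the mirror objects, with $Z^+(0,Y)=z_0(-Y)$. Let $\Omega$ be the set of $(X,Y)$ for which the two curves meet at a time in $[0,T)$. Then the values of $P,A,B$ at the meeting point solve (3.2)–(3.3) on $\Omega$.

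*Proof. Step 1: the energy coordinate.* Let $m=1+\rho R^2$ and $\alpha=z+\int_{-\infty}^z\rho R^2$. By (3.1), $\operatorname{div}_-m=\omega m$ with $|\omega|\le C(1+S^2)$. Moreover $\alpha\in W^{1,1}_{\rm loc}$ and
$$D_-\alpha=G:=-c+\int_{-\infty}^z2\rho R(f-\kappa S^2)\in L^1_tL^\infty_z .$$
Regard functions also as functions of $(t,\alpha)$. Then $d\alpha=m\,dz$ and $G_\alpha=\omega$.

Let $\phi(t,\alpha)$ be a test function. Apply $\partial_zD_-$ to an $\alpha$-primitive of $\phi$ to get $\operatorname{div}_-(m\phi)=m(\phi_t+G\phi_\alpha+\omega\phi)$. Testing this with a function $\psi$ whose $(t,z)$-derivatives lie in $L^1_tL^\infty_z$ gives
$$\psi_t+(G\psi)_\alpha=D_-\psi+\omega\psi.\tag{3.4}$$
Here and in (3.5), the left side is computed in $(t,\alpha)$. This applies to $\psi=1$ and $\psi=z$. By Lemma 2.1(b), it extends from $h_\varepsilon$ to $\psi=h$.

For $n=1,\rho,\rho R$, test $\operatorname{div}_-n_\varepsilon$ with $\phi$ and use the commutator lemma. This gives
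$$(n/m)_t+(Gn/m)_\alpha=(\operatorname{div}_-n)/m.\tag{3.5}$$
The identity is trivial for $n=m$, so it holds for every entry of $N(R)$.

*Step 2: the flow of $G$.* Since $G$ is continuous in $\alpha$, the equation $\dot a=G(t,a)$ has Carathéodory solutions. If $a_1\le a_2$ are two of them and $y$ is locally bounded, then
$$y_t+(Gy)_\alpha=\mathcal S\in L^1_{\rm loc}\quad\Longrightarrow\quad\frac d{dt}\int_{a_1}^{a_2}y\,d\alpha=\int_{a_1}^{a_2}\mathcal S\,d\alpha,\tag{3.6}$$
and likewise for inequalities. To see this, test with $H_\varepsilon(\alpha-a_1)-H_\varepsilon(\alpha-a_2)$. The errors contain the factor $G(t,\alpha)-G(t,a_i)$ and vanish by dominated convergence.

Let $\Sigma=\int_{-\infty}^z\rho S^2$. The mirror image of (3.1) gives $D_-\Sigma_\varepsilon\le\mu(t)-c_0(S^2)_\varepsilon$, with $\mu\in L^1$ and $c_0>0$. Use (3.4) with
$$\psi=\exp\Big(\pm K\Big(\Sigma_\varepsilon-\int_0^t(1+\mu)\Big)\Big),$$
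take $K$ large, and let $\varepsilon\to0$ by Fatou's lemma. We obtain functions $\psi^\pm$ with values in $[1/C,C]$ and
$$\pm\big(\psi^\pm_t+(G\psi^\pm)_\alpha\big)\le0 .$$
By (3.6), the distance between two ordered trajectories stays comparable to its initial value. The maximum and minimum of two trajectories are trajectories. Hence the flow of $G$ is unique and bi-Lipschitz.

*Step 3: one family.* Let $a(t,X)$ be the trajectory from $\alpha(0,z_0(X))$, and let $Z^-(t,X)$ be the corresponding value of $z$. Then $0<a_X\le C$ a.e., and $Z_X^-=a_X/m$. Formula (3.6) says that $\partial_t(ya_X)=\mathcal Sa_X$ along the flow.

Applied to (3.4), this gives $Z^-_t=-c$ and $\frac d{dt}h(t,Z^-)=S$ for a.e. $X$. Applied to (3.5), it shows that the bounded matrix $A=N(R)a_X/m$ satisfies $A_t=\ell A+A\ell^T$. We choose representatives continuous in $t$. They have the stated initial values because $R$ is strongly continuous at $0$. Note that $\det A=0$ for all $t$, and $A_0>0$ for a.e. $(t,X)$.

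*Step 4: both families.* The two curves cross transversally, so the meeting time $t(X,Y)$ is Lipschitz and nondecreasing in each variable. The function $-Z^+_Y=B_0/\rho$ is equicontinuous in $t$. So for a.e. $Y$, the derivative $Z^+_Y$ exists at every $t$. Implicit differentiation gives $t_Y=B_0/(2c\rho)=\sigma B_0$, and similarly $t_X=\sigma A_0$.

A Lipschitz function of one variable has zero derivative a.e. on the preimage of a null set. Hence $\{A_0=0<B_0\}$ and $\{B_0=0<A_0\}$ are null. On $\{A_0B_0>0\}$ the map $(X,Y)\mapsto(t,z)$ has nonzero Jacobian, so $S^jB_0=B_j$ a.e. there. The equations for $P_Y$ and $A_Y$ on this set follow from Step 3 by the chain rule. On $\{A_0=B_0=0\}$ both sides of these equations vanish. The other equations are symmetric. ∎

## 4. Existence and uniqueness

Fix the data. In this section $C_0$ depends only on $g$, an upper bound for $E(0)$ and a lower bound for $\inf h_0$. Constants $C_M$ may also depend on a parameter $M$.

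For $T\le1$, let $\mathcal Q$ be the set of functions $q$ on $(0,T)\times\mathbb R$, extended by zero, such that
$$\|q\|_{L^\infty(L^2\cap W^{1,\infty})}\le M,\qquad\|\Lambda_{zz}\|_\infty\le M,\qquad\text{where }\Lambda=\int_0^tq\,dt' .$$
By weak-* compactness, $\mathcal Q$ is complete for the metric
$$d(q^1,q^2)=\|\Lambda^1-\Lambda^2\|_\infty+\|\Lambda^1_z-\Lambda^2_z\|_\infty .$$
Both $\Lambda$ and $\Lambda_z$ are Lipschitz in $(t,z)$. Outside a null set of times, $\Lambda$ is differentiable at every $z$. Hence $d\Lambda=q\,dt+\Lambda_z\,dz$ a.e. along every Lipschitz curve.

### Removing the rough source

The function $q$ is only measurable in time, so we remove it from (3.2). Put
$$b=3h^{-2}\Lambda,\qquad \mathsf G=\begin{pmatrix}1&0\\-b&1\end{pmatrix},\qquad \tilde A=\mathsf GA\mathsf G^T,\qquad\tilde B=\mathsf GB\mathsf G^T .$$
This replaces $R,S$ by $r=R-b$ and $s=S-b$. For $f=3h^{-2}(q-F(h))$, system (3.2) gives
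$$
\begin{gathered}
P_Y=\sigma(\tilde B_0,-c\tilde B_0,\tilde B_1+b\tilde B_0),\\
\tilde A_Y=L_+(\tilde B)\tilde A+\tilde AL_+(\tilde B)^T,\qquad\tilde B_X=L_-(\tilde A)\tilde B+\tilde BL_-(\tilde A)^T,
\end{gathered}\tag{4.1}
$$
where
$$L_\pm(B)=\sigma\kappa\begin{pmatrix}-bB_0&-B_0\\-B_2+14bB_1+\big(16b^2+24h^{-1}(\pm c\Lambda_z-F)\big)B_0&\ bB_0\end{pmatrix}.$$
The right side of (4.1) is locally Lipschitz in $U=(P,\tilde A,\tilde B)$. In each equation, every term containing $\Lambda$ or $\Lambda_z$ has a factor with index $0$ or $1$ from the family being crossed.

**Proposition 4.1.** If $T$ is small in terms of $M$ and $C_0$, then for each $q\in\mathcal Q$ there is exactly one conservative wave with the given data and $f=3h^{-2}(q-F(h))$. It satisfies
$$\tfrac12\inf h_0\le h\le C_0,\qquad\|(h-1,R,S)(t)\|_2\le C_0,\qquad\operatorname*{ess\,sup}_z\int_0^T(R^2+S^2)\,dt\le C_0.\tag{4.2}$$
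For two elements of $\mathcal Q$,
$$\eta:=\|U^1-U^2\|_{L^\infty(\Omega^1\cap\Omega^2)}\le C_M\sqrt T\,d(q^1,q^2).\tag{4.3}$$

*Proof. Step 1: solving the system.* In the right side of (4.1), project $U$ onto the convex set
$$\{\tfrac12\inf h_0\le h\le2\sup h_0,\ \ |\tilde A|,|\tilde B|\le K\},$$
with $K$ to be chosen. The right side is now bounded and Lipschitz. Picard iteration gives a solution on $\{X+Y\ge0\}$ with data (3.3). Since $\tilde B$ is Lipschitz in $X$, Gronwall's lemma shows that $P$ is locally Lipschitz.

Let $\Delta(X,Y)=\{X'\le X,\ Y'\le Y,\ X'+Y'\ge0\}$. Let $\Omega$ be the set of $(X,Y)$ such that $t<T$ on $\Delta(X,Y)$. Suppose the projection is inactive on such a triangle. The form of the matrix equations shows that $A,B\ge0$ and $\det A=\det B=0$ there.

We check the remaining equation in (3.2). Let $\mathcal E=P_X-\sigma(A_0,cA_0,A_1)$, which vanishes on the initial line. The equations for $P_Y$ and $A_Y$ in (3.2) hold exactly, and the one for $B_X$ holds up to $O(|\mathcal E|)$. We compute
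$$
\begin{aligned}
\partial_Y(\sigma A_0)&=-2\kappa\sigma^2(A_0B_1+A_1B_0),\\
\partial_Y(c\sigma A_0)&=2\kappa c\sigma^2(A_0B_1-A_1B_0),\\
\partial_Y(\sigma A_1)&=\sigma^2\big[fA_0B_0-\kappa(A_0B_2+2A_1B_1+A_2B_0)\big].
\end{aligned}
$$
The components of $\partial_XP_Y$ equal the same expressions up to $O(|\mathcal E|)$. So $|\mathcal E_Y|\le C|\mathcal E|$, and $\mathcal E=0$.

*Step 2: removing the projection.* On the horizontal and vertical sides of the triangle, $\int\sigma A_0\,dX=\int\sigma B_0\,dY\le T$. The equations for $z$ give $z_0(X)-z_0(-Y)\le C_0T$, so $X+Y\le C_0$. Integrate
$$\partial_Y(A_2/\rho)+\partial_X(B_2/\rho)=f(A_1B_0+A_0B_1)$$
over the triangle. This gives $\int A_2\,dX+\int B_2\,dY\le C_0+C_{M,K}T$ on those sides.

For small $T$, Gronwall's lemma in (3.2) yields $|\tilde A|,|\tilde B|\le C_0$, and Cauchy–Schwarz yields $|h-h_0(z_0(X))|\le C_0\sqrt T$. Choose $K=2C_0$ and then $T$ small. A continuity argument in $X+Y$ shows that the projection is inactive on all of $\Omega$. Since $X+Y\le C_0$ on $\Omega$, every vertical, horizontal or diagonal ray from the initial line leaves $\Omega$, and it does so where $t=T$.

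*Step 3: returning to $(t,z)$.* Fix $\tau<T$, and on each diagonal $X-Y=\text{const}$ take the first point where $t=\tau$. Since $t$ is monotone in both variables, these points form a Lipschitz curve. On it $|z-z_0(X)|\le C_0$, so $z$ takes every real value. Thus $(t,z)$ maps $\Omega$ onto $[0,T)\times\mathbb R$.

Any two points of $\Omega$ are joined by a path in $\Omega$ on which $X$ and $Y$ are monotone. It can be made of a horizontal segment, a vertical segment and possibly a piece of the initial line. Along it either $t$ or $z$ is monotone. Cauchy–Schwarz gives
$$|h_1-h_2|\le C_0\big(|t_1-t_2|+|z_1-z_2|\big)^{1/2}.$$
If the endpoints have the same image, the whole path does. So $h$ is a continuous function of $(t,z)$, and the fibres are connected. By the area formula a.e. fibre is countable, hence a single point.

Define $R=A_1/A_0$ and $S=B_1/B_0$ for a.e. $(t,z)$. The Jacobian has modulus $\frac12A_0B_0$. On $\{A_0=0\}$ we have $A_1=0$, so $\partial_YA_1=0$ a.e. there, which means $A_2B_0=0$. The mirror statement also holds. Therefore
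$$\iint\phi\,R^iS^j\,dt\,dz=\frac12\iint_\Omega\phi\,A_iB_j\,dX\,dY\qquad(0\le i,j\le2,\ i+j\le3).\tag{4.4}$$
The same holds for $r,s,\tilde A,\tilde B$.

For a test function, $\partial_Y\phi=\sigma B_0D_-\phi$. Integrate by parts in $Y$ and use (4.4). For any smooth weight $\zeta(h)$, we obtain (3.1) multiplied by $\zeta(h)$, with the product rule $D_-\zeta=\zeta'S$ and the correct initial data.

The two equations for $\rho$ give $h_t=(R+S)/2$ and $ch_z=(R-S)/2$. The equations for $R,S$ give (2.5). Those for $R^2,S^2,R^2/c,S^2/c$ give (2.7).

*Step 4: bounds, uniqueness and stability.* Test the first law in (2.7) with $e^{-\varepsilon|z|}$, add the equation for $(h-1)^2$, and use $|f|\le C_0(|q|+|h-1|)$. Gronwall's lemma gives
$$\|(h-1,R,S)(t)\|_2^2\le\|(h-1,R,S)(0)\|_2^2+C_Mt .$$
With weak continuity, this gives strong continuity at $0$. With the proof of (2.8), it gives (4.2).

By Proposition 3.1, any other conservative wave gives a solution of (4.1) with bounded $\tilde A,\tilde B$. By Gronwall's lemma it agrees with ours on the common domain. The domains coincide, since vertical rays leave each of them where $t=T$. This proves uniqueness.

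Finally, $\int(\tilde B_0+|\tilde B_1|)\,dY\le C_0\sqrt T$ on vertical lines, and similarly for $\tilde A$ on horizontal lines. By the observation following (4.1), changing $q$ changes the integrated right sides by at most $C_M\sqrt T\,d(q^1,q^2)$. Gronwall's lemma in $X+Y\le C_0$ gives (4.3). ∎

### The contraction

Given $q\in\mathcal Q$, let $h$ be the wave of Proposition 4.1, and let $\hat q$ solve (2.3) for this $h$. By (2.4) and (4.2), $\hat q\in\mathcal Q$ if $M\ge C_0$. We show that $q\mapsto\hat q$ is a contraction for small $T$.

Integrating (2.3) over $(0,\tau)$, with an integration by parts in time, gives
$$
\begin{gathered}
(-\partial_z^2+3h_0^{-4})\hat\Lambda(\tau)=\int_0^\tau\Theta\,dt,\\
\Theta=3h^{-4}(F+\mathscr C)+12h^{-5}h_t\big(\hat\Lambda(\tau)-\hat\Lambda(t)\big).
\end{gathered}\tag{4.5}
$$
The operator on the left does not depend on $q$. A bounded solution of $-y''+3h_0^{-4}y=\psi$ satisfies
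$$\|y\|_{W^{1,\infty}}\le C_0\sup_{|J|\le1}\Big|\int_J\psi\,dz\Big|,\tag{4.6}$$
where $J$ runs over intervals. Indeed, $y_0=\frac12e^{-|z|}*\psi$ obeys this bound by integration by parts, and the maximum principle controls $y-y_0$.

Take $q^1,q^2\in\mathcal Q$, and write $d=d(q^1,q^2)$, $\hat d=d(\hat q^1,\hat q^2)$ and $\mathcal R=[0,\tau]\times J$. We have
$$\Theta=\sum_{i+j\le2}\zeta_{ij}(t,z,h)\,r^is^j$$
with Lipschitz coefficients. They are smooth functions of $h,\Lambda,\hat\Lambda(t),\hat\Lambda(\tau)$, and they depend only on $h$ when $i+j=2$. Replacing the coefficients of $\Theta^2$ by those of $\Theta^1$ therefore changes $\iint_{\mathcal R}\Theta^2$ by at most $C_MT(d+\hat d)$.

Now transform both integrals by (4.4). The points of $\Omega^1\cap\Omega^2$ that both maps send into $\mathcal R$ form a set of area at most $C_0$. There the integrands differ by at most $C_M\eta$.

Any other point contributing to the first integral has its first image within $\eta$ of $\partial\mathcal R$. This is clear for points of $\Omega^2$. For a point outside $\Omega^2$, move down to where the vertical ray leaves $\Omega^2$; there $t^2=T$, so $t^1\ge T-\eta$. By the horizontal and vertical bounds in (4.2), these points contribute at most $C_M\eta$. The second integral is treated in the same way.

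By (4.3), (4.5) and (4.6),
$$\hat d\le C_M\big(\sqrt T\,d+T\hat d\big),$$
so the map is a contraction for small $T$.

### Proof of Theorem A(1)

At the fixed point set $u=u_0-\int_0^t\pi_z$. Equations (2.3) and (2.5) give $(1/h)_{tt}=-\pi_{zz}$, so (2.2) holds. Returning to $x$ through $dx=dz/h+u\,dt$, we obtain a conservative solution for which $0$ is regular. The time $T$ depends only on $g$, the energy bound and the lower bound for $h_0$.

Given two conservative solutions with the same data, (2.4) and (2.8) put both functions $q$ in $\mathcal Q$ for some $M$. For small $T$ both are fixed points, so the solutions agree on $[0,T]$. This $T$ is uniform over regular starting times in a compact interval. Restarting at common regular times proves uniqueness.

If $T_c<\infty$, then $\inf_xh$ has a limit at $T_c$ by (2.1). If the limit were positive, we could restart at a regular time close to $T_c$ and extend the solution. Strong continuity at that time preserves (1.3) across the junction. So the limit is zero. Global existence below $E_*$ follows from (1.1). ∎

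## 5. Compactness and continuous dependence

**Lemma 5.1.** Let $(h^n,u^n)$ be conservative solutions on $[0,T]$, with $0$ regular, bounded energies and a common positive lower bound for $h^n$. Suppose they converge locally uniformly to $(h,u)$. Then for a.e. $t$ and every $l>0$,
$$\limsup_n\int_{-l}^l\rho\,|R^n-R|(t)\,dz\le\|\rho(0)\|_{L^2(-l',l')}\,\limsup_n\|(R^n-R)(0)\|_2,\tag{5.1}$$
where $l'=l+T\sup_n\|c^n\|_\infty$. The same holds for $S$. If both left sides vanish for a.e. $t$ and all $l$, then $(h,u)$ is a conservative weak solution.

The lower bound for $h^n$ does not appear in (5.1). This is essential in §6.

*Proof.* Apply Proposition 3.1 to each solution. Let $\mathsf M^n$ solve $\mathsf M_Y=L(B^n)\mathsf M$, with $\mathsf M=I$ on the initial line. Since $L$ is trace-free, $\det\mathsf M^n=1$.

The matrix $\mathsf G^n\mathsf M^n$ solves the corresponding equation with coefficient $L_+(\tilde B^n)$. By (2.4) and (2.8), this coefficient is bounded and Lipschitz in $X$, uniformly in $n$. Hence $\mathsf M^n$ is uniformly Lipschitz in $(X,Y)$.

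Fix $t<T$ for which $A^n=N(R^n)Z^{-,n}_X$ for every $n$. Let $Y^n(X)$ be the first $Y$ with $t^n(X,Y)=t$. It is monotone and $|X+Y^n|\le C$. So $\mathsf M^n(X,Y^n(X))$ is bounded in $BV_{\rm loc}$, and
$$A^n(t,X)=\mathsf M^nA^n(0,X)(\mathsf M^n)^T .$$
Take a subsequence realizing the left side of (5.1). Refine it so that these matrices $\mathsf M^n$ converge a.e., and so that for $\tau\in\{0,t\}$:

- $A^n(\tau)\rightharpoonup A(\tau)$ weak-* in $L^\infty$;
- $Z^{-,n}(\tau)\to Z(\tau)$ locally uniformly;
- $(R^n-R)^2(\tau)\,dz$ converges to a measure whose absolutely continuous part is $V_\tau\,dz$.

Then $\det A(t,X)=\det A(0,X)$ a.e.

Since $R^n(\tau)\rightharpoonup R(\tau)$, the push-forward of $A(\tau)\,dX$ under $Z(\tau)$ has absolutely continuous part
$$\rho\begin{pmatrix}1&R\\R&R^2+V_\tau\end{pmatrix}dz .$$
The map $Z(\tau)$ is monotone and Lipschitz. On $\{Z_X>0\}$, the matrix $A$ therefore equals this density times $Z_X$. On $\{Z_X=0\}$ we have $A_0=\rho Z_X=0$, so $\det A=0$ because $A\ge0$. Thus for every interval $J$,
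$$\int_J\rho\sqrt{V_\tau}\,dz=\int_{Z(\tau)^{-1}(J)}\sqrt{\det A}\,dX .$$
Since $|Z(t)-Z(0)|\le l'-l$, we obtain
$$\int_{-l}^l\rho(t)\sqrt{V_t}\,dz\le\int_{-l'}^{l'}\rho(0)\sqrt{V_0}\,dz .$$
Every weak $L^2$ limit of $|R^n-R|(t)$ is at most $\sqrt{V_t}$. Cauchy–Schwarz now gives (5.1).

If the left sides vanish, then $R^n,S^n$ converge in $L^1_{\rm loc}(dt\,dz)$, hence in $L^2_{\rm loc}$ by Lemma 2.2. The $q^n$ are bounded in $L^\infty H^1$. We can therefore pass to the limit in (2.2), (2.3) and (2.7). ∎

*Proof of Theorem A(2).* By §4 the solutions exist on a common short interval, with uniform bounds. By Lemma 5.1, every locally uniform subsequential limit is conservative. Its energy is at most $E(0)$, so weak continuity shows that $0$ is regular. Uniqueness identifies the limit.

At a regular time of the limit, $\limsup_nE^n(t)\le E(0)=E(t)$. This upgrades weak $H^1$ convergence to strong convergence. Uniform convergence follows from equicontinuity in time with values in $L^\infty$. We reach $T$ in finitely many steps of uniform length, restarting at times that are regular for all the solutions. ∎

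## 6. The threshold is sharp

We return to the variables $(t,x)$. Let $k=\sqrt{3g}$. Then $E_*=k/3$, $h_*=1-e^{-k|x|}$, and
$$6\mathscr E=3hu^2+hw^2+h_x^2+k^2(1-h)^2 .$$
In this section constants depend only on $k$.

**Lemma 6.1.** Let $(h-1,u)\in H^1$ with $h$ even, $u$ odd and $E\le E_*$. Suppose $\delta=\min h$ is positive and sufficiently small. Then
$$\|h-h_*\|_{H^1}^2+\int h(u^2+w^2)\,dx\le C\delta.\tag{6.1}$$
Moreover, with $\nu=\min(k^2/72,\,1/64)$,
$$\int_0^\infty(3u^2+2uwh_x-w^2)\,dx\le2k(1-\nu)+o(1),\tag{6.2}$$
uniformly as $\delta\to0$.

*Proof. Step 1: the energy budget.* Let $h(x_0)=\delta$ with $x_0\ge0$, and put $e=h_x-k(1-h)$. Define $p=e^2$ on $(x_0,\infty)$ and $p=h_x^2+k^2(1-h)^2$ on $(0,x_0)$. Since $\int_{x_0}^\infty2k(1-h)h_x=k(1-\delta)^2$, the hypothesis $E\le E_*$ gives
$$3\int_0^\infty hu^2+\int_0^\infty hw^2+\int_0^\infty p\le2k\delta .$$
Write these three terms as $2k\delta\theta_1$, $2k\delta\theta_2$, $2k\delta\theta_3$, so that $\theta_1+\theta_2+\theta_3\le1$.

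On $(0,x_0)$ the variation of $(1-h)^2$ is at most $k^{-1}\int p\le2\delta$, so $h(0)\le C\delta$. Also $e^2\le2p$, and $(h-h_*)'+k(h-h_*)=e$ on $(0,\infty)$. This proves (6.1). In particular $x_0<1$, $h$ is uniformly positive on $[1,\infty)$, and $\|u\|_{H^1(1,\infty)}\le C\sqrt\delta$.

*Step 2: a bound on $u$.* Let $I=\int_0^1h^{-3}$. On $(x_0,1)$, the identity $k=h_x-e+kh$ gives $k/2\le h_x+p/(2k)+kh$. On $(0,x_0)$ we have $k/2\le p/(2k)+kh$. Multiply by $h^{-3}$ and integrate:
$$\frac k2I\le\frac1{2\delta^2}+\frac{\theta_3}{\delta^2}+kI^{2/3}.$$
Hence $k\delta^2I\le1+2\theta_3+o(1)$. Since $u(0)=0$,
$$2\|u\|_\infty\le\int_0^1|u_x|+C\sqrt\delta\le(2k\delta\theta_2I)^{1/2}+C\sqrt\delta .$$
As $\theta_2(1+2\theta_3)\le(1-\theta_3)(1+2\theta_3)\le9/8$, we get
$$\delta\|u\|_\infty^2\le\tfrac9{16}+o(1).\tag{6.3}$$

*Step 3: the cubic term.* Subtracting the derivative of $k(h-2\delta)u^2$ gives $\int_0^\infty(2uwh_x-w^2)=\int_0^\infty\mathcal I$, where
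$$\mathcal I=2\big(h_x+k-2k\delta/h\big)uw-w^2-kh_xu^2 .$$
We claim that
$$\mathcal I\le\frac{128}{135}\,\frac{hw^2}\delta+\frac74\,pu^2-\frac{k^2}{24}u^2+Ch(u^2+w^2).\tag{6.4}$$

On $(x_0,\infty)$, substitute $h_x=k+e-kh$. Up to $O(h(u^2+w^2))$,
$$\mathcal I=4k(1-\delta/h)uw+(2euw-w^2)-keu^2-k^2u^2 .$$
The first three terms satisfy
$$
\begin{gathered}
4k(1-\delta/h)uw\le\tfrac58k^2u^2+\tfrac{32}5(1-\delta/h)^2w^2,\\
2euw-w^2\le e^2u^2,\qquad -keu^2\le\big(\tfrac13k^2+\tfrac34e^2\big)u^2 .
\end{gathered}
$$
Since $y(1-y)^2\le4/27$ on $[0,1]$, we have $(1-\delta/h)^2\le4h/(27\delta)$. This gives (6.4) on $(x_0,\infty)$.

On $(0,x_0)$, use $|1-2\delta/h|\le1$ together with
$$2(|h_x|+k)|uw|\le\tfrac74w^2+\tfrac87(h_x^2+k^2)u^2,\qquad k|h_x|\le\tfrac12(h_x^2+k^2).$$
They give $\mathcal I\le\frac34w^2+\frac{23}{14}(h_x^2+k^2)u^2$. This implies (6.4), because $\frac74-\frac{23}{14}>\frac1{24}$ and $h_x^2+k^2\le p+2k^2h$.

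Integrate (6.4) and use (6.1) and (6.3). The left side of (6.2) is at most
$$2k\Big[\Big(1-\frac{k^2}{72}\Big)_+\theta_1+\frac{128}{135}\theta_2+\frac{63}{64}\theta_3\Big]+o(1),$$
which proves (6.2). ∎

**Lemma 6.2.** There are $\delta_0,T_0>0$ with the following property. No conservative solution with $h$ even, $u$ odd and $E\le E_*$ satisfies $\inf_xh\le\delta_0$ throughout a time interval of length $T_0$.

*Proof.* Suppose $\inf_xh\le\delta_0$ on an interval. Fix $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi'=1$ on $[-1,1]$. By (6.1) and $h\ge\delta$, the functions $u,w$ are bounded in $L^2$. So $|\langle\mathcal K,\varphi\rangle|\le C$.

On $|x|\ge1$, the terms of $\mathcal B$ containing $u$ or $w$ contribute $O(\delta_0)$ to $\langle\mathcal B,\varphi'\rangle$. The distribution $g(h_*-1)-\frac13h_*''$ is $-\frac{2k}3$ times the Dirac mass at $0$. By (1.3), (6.1) and (6.2), for $\delta_0$ small,
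$$\frac d{dt}\langle\mathcal K,\varphi\rangle=\frac13\int_0^\infty(3u^2+2uwh_x-w^2)\,dx-\frac{2k}3+o(1)\le-\frac{k\nu}3 .$$
This bounds the length of the interval. ∎

*Proof of Theorem B.* Take $h_0^n=1-(1-1/n)e^{-k|x|}$ and $u^n_0=0$. The energy is $(1-1/n)^2E_*$, so the conservative solutions are global. By uniqueness, $h^n$ is even and $u^n$ is odd.

By (2.1), a subsequence of $\delta_n(t)=\inf_xh^n(t,x)$ converges locally uniformly to a continuous function $\delta(t)$. We have $\delta(0)=0$, and $\delta\not\equiv0$ by Lemma 6.2. Choose $0\le t_*<t^*$ with
$$\delta(t_*)=0,\qquad 0<\delta<\delta_0\ \text{ on }(t_*,t^*].$$
Along a further subsequence, $(h^n,u^n)\to(h,u)$ locally uniformly on $(t_*,t^*]\times\mathbb R$. The limit satisfies $h(t)\ge\delta(t)$, and it satisfies (6.1) with right side $C\delta(t)$.

We show that the limit is conservative. By parity, the mass coordinate is $z=\int_0^xh^n$ at all times. Let $\tau\in(t_*,t^*)$ be regular for every $n$. At time $\tau$,
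$$R^n=\frac{h_*'}{\sqrt{h^n}}+\Big(w^n+\frac{h^n_x-h_*'}{\sqrt{h^n}}\Big).$$
As a function of $z$, the first term converges a.e. and has constant $L^2$ norm, so it converges strongly. By (6.1), the second has $L^2(dz)$ norm at most $C\sqrt{\delta_n(\tau)}$. Therefore
$$\limsup_n\|(R^n-R)(\tau)\|_2\le C\sqrt{\delta(\tau)},$$
and the same holds for $S$.

Next, $\rho^2\,dz=\sqrt h\,dx$. Since $h-1$ is bounded in $L^2(dx)$, the interval $|z|<l'$ corresponds to an $x$-interval of bounded length. So $\|\rho(\tau)\|_{L^2(-l',l')}$ stays bounded as $\tau\downarrow t_*$.

Apply (5.1) with initial time $\tau$, and let $\tau\downarrow t_*$ along a sequence. The left side of (5.1) then vanishes for a.e. $t\in(t_*,t^*)$ and all $l$. By Lemma 5.1, $(h,u)$ is conservative on $(t_*,t^*)$. By (6.1), $E(t)\to E_*$ as $t\downarrow t_*$, so its a.e. constant energy is $E_*$.

Choose a regular time $t_1\in(t_*,t^*)$. The pair $(h,-u)(t_1-t)$ is a conservative solution with positive initial depth and energy $E_*$. Its depth tends to $h_*$ in $H^1$ as $t\uparrow t_1-t_*$, and $h_*(0)=0$. Thus $T_c=t_1-t_*<\infty$. ∎

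## 7. Dissipative solutions: proof of Theorem C

We use mass coordinates again.

*Step 1: approximation.* Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
$$\Gamma=2\kappa\,\chi\Big(\frac{R+S}n\Big)(R+S)^2 .$$
Keep (2.2), add $h^{-2}\Gamma$ to the right side of (2.3), and take smooth data converging in $H^1$. This replaces $f$ by $f-\Gamma$ in (2.5)–(2.7). The system reads
$$h_t=\tfrac12(R+S),\qquad D_-R=\kappa(R^2-S^2)+f-\Gamma,\qquad D_+S=\kappa(S^2-R^2)+f-\Gamma .$$
It is diagonal hyperbolic, with a source that is locally Lipschitz in $H^2$. The standard energy method gives a local solution $(h-1,R,S)\in H^2$, which persists while $h,1/h,R,S$ are bounded. The constraint $y=2ch_z-R+S=0$ propagates, because $y_t=2\kappa(R+S)y$. We recover $u$ as in §4.

The local energy law now has right side $-\frac13h_t\Gamma\le0$. Since $h_t\ge n/2$ where $\Gamma\neq0$,
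$$E^n(t)\le E^n(0),\qquad\iint(R+S)\Gamma\le C,\qquad\iint\Gamma\le C/n.\tag{7.1}$$

*Step 2: one-sided bounds.* Consider a bounded time interval on which $h$ is bounded below. Then $f$ is bounded in $L^\infty H^1$, uniformly in $n$. Integrating the first law in (2.7) over the region to the left of a $D_-$ characteristic gives $\int S^2\,dt\le C$ along that characteristic.

If $R+S\ge2n$, then $\kappa(R^2-S^2)-\Gamma\le\kappa S^2$. If $R+S<2n$ and $R\ge0$, then $R\le2n+|S|$. So $D_-R\le C(n^2+S^2)$ wherever $R\ge0$.

If $R\le0$, then $\Gamma\le2\kappa S^2$, so $D_-R\ge\kappa R^2-C(1+S^2)$. Hence $R$ and $S$ stay bounded for each $n$. Moreover, $y=R_--C\int_0^t(1+S^2)$ satisfies $\dot y\le-(\inf\kappa)\,y_+^2$ along the characteristic. Therefore
$$R^n,S^n\ge-C(1+1/t)\quad\text{uniformly in }n.\tag{7.2}$$

Each approximation thus exists until $\delta_n(t)=\inf h^n(t)$ reaches zero. Extend $\delta_n$ by zero after that time. By (2.1), a subsequence converges locally uniformly to a continuous $\delta$. Let $T_d$ be the first zero of $\delta$, or $\infty$ if there is none.

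On $[0,T]$ with $T<T_d$, a further subsequence of $(h^n,u^n)$ converges locally uniformly to some $(h,u)$. The energy flux is bounded in $L^1(dz)$. So the energy in $\{|z|>2l\}$ is at most the initial energy in $\{|z|>l\}$ plus $C/l$. The convergence is therefore uniform on $[0,T]\times\mathbb R$, and $\inf h(t)=\delta(t)$. Also $E(t)\le E(0)$.

*Step 3: weak limits of products.* Fix $t_0>0$. By (7.1) and (7.2),
$$\int_{t_0}^T\!\!\int|R-S|\,\Gamma\le C+\frac C{nt_0}.$$
Lemma 2.1(a) gives $\limsup_n\int_{t_0}^T\int(R^nS^n)^2\le C$, with $C$ independent of $t_0$. The proof of Lemma 2.2 applies to the positive parts of $R^n,S^n$, since $\Gamma$ has a favourable sign there. With (7.2), this shows that $(R^n)^2$ and $(S^n)^2$ are equi-integrable on $[t_0,T]\times\mathbb R$.

Bars denote weak limits along a subsequence. Let $\phi,\psi$ be Lipschitz functions with compactly supported derivatives. Then $\operatorname{div}_-\phi(R^n)$ and $\operatorname{div}_+\psi(S^n)$ are bounded in $L^1_{\rm loc}\cap W^{-1,\infty}$, hence compact in $H^{-1}_{\rm loc}$ by Murat's lemma. The div–curl lemma (see [E] for both) gives $\overline{\phi\psi}=\bar\phi\,\bar\psi$. By equi-integrability this extends to $\psi(S)=S^2$.

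By the Aubin–Lions lemma, $\phi(R^n)$ is compact in $L^2_tH^{-1}_{\rm loc}$. Since $f^n$ is bounded in $L^\infty H^1$, we also get $\overline{\phi f}=\bar\phi\,\bar f$.

*Step 4: strong convergence.* Let $R$ now denote the weak limit of $R^n$, and write
$$[\phi]=\overline{\phi(R^n)}-\phi(R),\qquad V=[\xi^2],\qquad V_\lambda=[\beta_\lambda],\qquad\Xi=\bar f-\kappa\overline{S^2}.$$
The limit of (2.6) with $\beta(\xi)=\xi$ is $\operatorname{div}_-(\rho R)=\rho(\Xi-\kappa R^2-\kappa V)$. Apply the chain rule with $\beta_\lambda$, and subtract the result from the limit of (2.6) with $\beta=\beta_\lambda$:
$$\operatorname{div}_-(\rho V_\lambda)=\rho\big(\kappa[\Upsilon_\lambda]+\kappa\beta_\lambda'(R)V+[\beta_\lambda']\,\Xi\big).$$
For $t\ge t_0$ and large $\lambda$, only values $\xi\ge-\lambda$ occur. For these values, with $\psi=(\xi-\lambda)_+^2$,
$$\beta_\lambda=\xi^2-\psi,\qquad\beta_\lambda'=2\min(\xi,\lambda),\qquad\Upsilon_\lambda=-2\lambda\psi-2\lambda^2(\xi-\lambda)_+ .$$
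Jensen's inequality gives $[\Upsilon_\lambda]+\beta_\lambda'(R)V\le2RV_\lambda$. Since $V_\lambda\in L^\infty L^2$, the chain rule applies again:
$$\operatorname{div}_-\big(\rho\sqrt{V_\lambda+\varepsilon}\big)\le\rho\,\frac{[\beta_\lambda']\,\Xi-4\varepsilon\kappa R}{2\sqrt{V_\lambda+\varepsilon}} .$$
Because $0\le\beta_\lambda''\le2$, we have $[\beta_\lambda']^2\le4V_\lambda$. Also $[\beta_\lambda']\to0$ a.e. as $\lambda\to\infty$. Let $\lambda\to\infty$ by dominated convergence, and then $\varepsilon\to0$. We find
$$\operatorname{div}_-\big(\rho\sqrt V\big)\le0\qquad\text{for }t>0 .$$
For a.e. $t$, $\int V\,dz\le12\,(E(0)-E(t))$. This tends to zero as $t\downarrow0$, by weak continuity and lower semicontinuity. Integration over backward cones gives $V=0$. The same argument applies to $S$.

Thus $R^n,S^n$ converge in $L^2_{\rm loc}$, and $(h,u)$ is a weak solution.

*Step 5: the remaining properties.* The two expressions bounded in (1.2) are $-S/h$ and $-R/h$, so (1.2) follows from (7.2). By Step 3 and Fatou's lemma, $RS\in L^2((0,T)\times\mathbb R)$. Lemma 2.2 gives (1.4).

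Right-continuity at $0$ follows from $E(t)\le E(0)$. For $t>t_0>0$, integrate (2.6) with $\beta=\beta_\lambda$. For large $\lambda$ we have $\Upsilon_\lambda(R)\le0$, and letting $\lambda\to\infty$ gives
$$\int\rho R^2(t)\,dz\le\int\rho R^2(t_0)\,dz+C\int_{t_0}^t\!\!\int|R|(|f|+S^2).$$
With weak continuity, this proves that $R$ is right-continuous in $L^2$. The same holds for $S$, so $(h,u)$ is right-continuous in $H^1$.

Finally, if $E(0)<E_*$, then (1.1) gives a lower bound for $h^n$ that is uniform in time. So $T_d=\infty$. Applying Step 2 on time intervals of length one makes the constant in (1.2) independent of $T$. ∎

## References

- **[BCZ]** A. Bressan, G. Chen, Q. Zhang, *Unique conservative solutions to a variational wave equation*, Arch. Ration. Mech. Anal. 217 (2015).
- **[BZ]** A. Bressan, Y. Zheng, *Conservative solutions to a nonlinear variational wave equation*, Comm. Math. Phys. 266 (2006).
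- **[CHL]** G. Chen, T. Huang, W. Liu, *Poiseuille flow of nematic liquid crystals via the full Ericksen–Leslie model*, Arch. Ration. Mech. Anal. 236 (2020).
- **[DL]** R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
- **[E]** L. C. Evans, *Weak Convergence Methods for Nonlinear Partial Differential Equations*, CBMS 74, AMS, 1990.
- **[G]** B. Guelmame, *Global weak solutions of the Serre–Green–Naghdi equations with surface tension*, Ann. Inst. H. Poincaré Anal. Non Linéaire 41 (2024), 749–795; arXiv:2403.02214.
- **[GKK]** S. Gavrilyuk, H. Kalisch, Z. Khorsand, *A kinematic conservation law in free surface flow*, Nonlinearity 28 (2015).
- **[HR]** H. Holden, X. Raynaud, *Global semigroup of conservative solutions of the nonlinear variational wave equation*, Arch. Ration. Mech. Anal. 201 (2011).
- **[M]** F. Merle, *Construction of solutions with exactly $k$ blow-up points for the Schrödinger equation with critical nonlinearity*, Comm. Math. Phys. 129 (1990).
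- **[ZZ]** P. Zhang, Y. Zheng, *Weak solutions to a nonlinear variational wave equation with general data*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005).
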